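\documentclass[11pt]{article}

\usepackage[a4paper,margin=30mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathsf T}
\newcommand{\E}{\mathbb E}
\newcommand{\Pp}{\mathbb P}
\newcommand{\1}{\mathbb I}
\newcommand{\Law}{\mathcal L}
\newcommand{\Hc}{\mathcal H}

\title{Self-Consistency of Conditional Extreme Value Models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine which conditional extreme value models, one for each
conditioning site, are the limits of a single random vector or random
field. On a lattice, a family of such models is attainable exactly when
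its members agree asymptotically in pairs. It is then attained by a
stationary mixing field with exact Laplace margins. For the
Heffernan--Tawn family we obtain explicit necessary and sufficient
conditions, which solve the self-consistency problem for its limits.
On $\R^m$ we characterise the limits of stationary continuous fields
for a positive scale exponent. The usual spatial model is such a limit,
whereas its variant with asymptotic dependence up to a finite distance
is not the limit of any field.
\end{abstract}

\section{Introduction}

The conditional approach to extremes describes a random vector or field
as it is seen from one large coordinate. Let $X=(X(t))_{t\in\T}$ have
standard Laplace margins. In the model of Heffernan and Tawn
\cite{HT,KPT} one assumes, for every site $t$, that as $u\to\infty$
\begin{equation}
 \Law\left(X(t)-u,\
 \Bigl(\frac{X(s)-\alpha_{s|t}X(t)}{X(t)^{\beta_{s|t}}}\Bigr)_{s\in\T}
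 \ \middle|\ X(t)>u\right)
 \Longrightarrow\Law(E)\otimes\Law(Z^t),
 \label{ht}
\end{equation}
where $E$ is standard exponential and $Z^t$ is a residual field. The
pair $(\alpha_{s|t},\beta_{s|t})=(1,0)$ gives asymptotic dependence,
and $\alpha_{s|t}<1$ gives asymptotic independence. Since it covers
both, \eqref{ht} has become a standard model for multivariate and
spatial extremes \cite{WT,HW}.

In this paper we study the converse of \eqref{ht}. The parameters and
the residual law are specified separately for each conditioning site,
and nothing guarantees that they come from a common $X$. This is the
\emph{self-consistency problem}. It was raised in \cite{HT}, where a
condition is given under asymptotic dependence and the general case is
left open. We ask which families $(\alpha_{s|t},\beta_{s|t},Z^t)$
satisfy \eqref{ht} at all sites for some $X$, and whether $X$ can be
stationary.

Requiring the models to hold exactly above a finite threshold is very
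restrictive \cite{LT}, and finite-threshold arguments lead to
constraints on the parameters \cite{KPT,TTJ}. Limit laws given one
component are studied in \cite{HR}, and the consequences of having such
limits for both components of a pair in \cite{DR,DJ}. For classes of
asymptotically independent time series the limits are computed in
\cite{KS,PSTB}. The spatial models of \cite{WT} can be combined on a
given finite set of locations, but the outcome depends on that set, and
no underlying stationary process is provided; see also \cite{HW}. To
our knowledge, a characterisation is available only for the regularly
varying normalisation, in which all sites share one scale. There the
time-change formula of \cite{BS} is necessary and sufficient
\cite{Janssen,PS,DHS}.

Our first result concerns arbitrary conditional models for
$q$-dimensional fields on $\Z^m$; the case $m=0$ is that of random
vectors. Such a family has a realisation if and only if any two members
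agree asymptotically on the event that both of their sites are large
(Theorem~\ref{glue}). No condition on three or more members arises.
Stationarity, mixing and exact Laplace margins cost nothing further.

For \eqref{ht} the criterion becomes explicit (Theorem~\ref{class}).
Asymptotic dependence must be an equivalence relation, and the models
at equivalent sites determine each other by a change-of-site formula.
Apart from a sign condition on the boundary $\alpha_{s|t}=1$, there is
no other restriction. In particular, \emph{every} specification with
$\alpha_{s|t}<1$ for $s\ne t$ is self-consistent
(Corollary~\ref{free}). Theorem~\ref{cont} treats continuous fields on
$\R^m$ under locally uniform convergence. There the sign condition is
the only restriction when $\beta>0$, while $\beta=0$ forces
$\alpha\equiv1$. These results decide which of the spatial models in
\cite{WT} are limits of an actual field (Example~\ref{spatial}).

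The constructions adapt the stationary realisation of multihomogeneous
tail measures due to Hashorva
\cite[Theorem~3.12 and Appendix~A.2]{Hashorva}. In that work the
component thresholds diverge at unrelated rates, and extreme
configurations cannot simply be superposed, because two of them may
together imitate a third. The remedy is to sort the configurations into
tiers by size, cut those of the $n$th tier to the $n$th window of a
F{\o}lner sequence, divide their intensity by the volume of the window,
and place them so that only one is visible at a time. We use this
scheme for \eqref{ht}, where again each coordinate has its own rate of
growth. The theorem of \cite{Hashorva} itself does not apply, since we
have no homogeneous limit measure from which to draw the
configurations. We assemble them from the conditional models, in a
smoothed version of the splitting by the largest site used in
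\cite{WT}, and we let consecutive tiers overlap. We also replace
periodic placement by a hard-core rule of Mat\'ern type \cite{Matern},
which yields mixing.

All our statements concern limits, and they do not assert exact
agreement at a finite threshold. The value $\alpha_{s|t}=-1$ and
negative scale exponents are not treated.

The paper is organised as follows. Section~\ref{prelim} defines
conditional models, Section~\ref{main} states the results and
Section~\ref{appl} applies them. The proofs are in
Section~\ref{proofs}, with two constructions deferred to
Appendix~\ref{tech}.

\section{Notation and preliminaries}
\label{prelim}

We first describe conditional models without reference to a
normalisation and then specialise to \eqref{ht}.

\subsection{Conditional models}

Fix integers $m\ge0$, $q\ge1$ and put $\T=\Z^m\times\{1,\ldots,q\}$.
The group $\Z^m$ acts on the first factor, and $(B^gf)(t)=f(t-g)$ for
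$f\in\R^\T$. The space $\R^\T$ has the product topology. We write
$\mu(F)=\int F\,d\mu$, denote a pushforward by $\Psi_\#\mu$, and set
\[
 \ell(x)=\tfrac12e^{-|x|},\qquad \theta(x)=\min\{1,x^+\},\qquad x\in\R.
\]
A field has \emph{Laplace margins} if each coordinate has density
$\ell$. Unless stated otherwise, limits are taken as $u\to\infty$.

For finite sets $I\subset J\subset\T$ and $u\in\R$, let $\Hc_u(I,J)$
be the class of functions $F:\R^J\to[-1,1]$ which are $1$-Lipschitz for
the maximum norm and vanish unless $f(t)>u$ for all $t\in I$. We
abbreviate $\Hc_u(\{t\},J)$ to $\Hc_u(t,J)$.

\begin{definition}
\label{model}
A \emph{conditional model} is a family $\Lambda=(\Lambda_t)_{t\in\T}$
of finite Borel measures on $\R^\T$ such that, for all $s,t\in\T$,
$g\in\Z^m$ and $R>0$,
\begin{subequations}
\begin{align}
 \Lambda_t\{f(t)\in dx\}&=\1_{\{x>0\}}\ell(x)\,dx,\label{ma}\\
 \Lambda_{t+g}&=(B^g)_\#\Lambda_t,\label{mb}\\
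 \Lambda_t\{f(t)>u,\ f(s)+f(t)<R\}&=o(e^{-u}).\label{mc}
\end{align}
\end{subequations}
A random field $X$ \emph{realises} $\Lambda$ if, for every finite
$J\subset\T$ and $t\in J$,
\begin{equation}
 \sup_{F\in\Hc_u(t,J)}\bigl|\E\{F(X)\}-\Lambda_t(F)\bigr|=o(e^{-u}).
 \label{real}
\end{equation}
\end{definition}

Thus $\Lambda_t$ is the law proposed for the field when site $t$ is
large. Condition \eqref{mc} excludes asymptotic dependence between an
upper and a lower tail. If $X$ has Laplace margins, then \eqref{real}
says that the laws of the restriction to $J$ under
$\Pp\{\cdot\mid X(t)>u\}$ and under $\Lambda_t\{\cdot\mid f(t)>u\}$
have bounded Lipschitz distance tending to zero. To see this, multiply
a test function by $\theta((f(t)-u)/\varepsilon)$, which changes both
conditional expectations by at most $\varepsilon$.

\subsection{Heffernan--Tawn specifications}

\begin{definition}
\label{spec}
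A \emph{specification} consists of numbers $\alpha_{s|t}\in(-1,1]$,
$\beta_{s|t}\in[0,1)$ and random elements $Z^t$ of $\R^\T$,
$s,t\in\T$, such that
\begin{enumerate}
\item $\alpha_{t|t}=1$, $\beta_{t|t}=0$ and $Z^t(t)=0$;
\item $\alpha_{s+g|t+g}=\alpha_{s|t}$, $\beta_{s+g|t+g}=\beta_{s|t}$
 and $Z^{t+g}\stackrel d=B^gZ^t$ for $g\in\Z^m$;
\item $\Pp\{Z^t(s)=0\}=0$ whenever $\beta_{s|t}>0$.
\end{enumerate}
It is \emph{self-consistent} if some field with Laplace margins
satisfies \eqref{ht} for every $t\in\T$.
\end{definition}

The third requirement makes $\beta_{s|t}$ identifiable. It holds
whenever the residuals have continuous margins. For a specification
and $f(t)>0$ put
\[
 (N_tf)(s)=\frac{f(s)-\alpha_{s|t}f(t)}{f(t)^{\beta_{s|t}}},\qquad
 d_t(s)=\alpha_{s|t}\1_{\{\beta_{s|t}=0\}}.
\]
We write $t\sim t'$ if $(\alpha_{t'|t},\beta_{t'|t})=(1,0)$. This
relation is not assumed to be symmetric or transitive.

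\section{Main results}
\label{main}

We begin with the general criterion, then make it explicit for
specifications, and finally pass to a continuous parameter.

\subsection{Stationary realisation}

\begin{theorem}
\label{glue}
For a conditional model $\Lambda$ the following are equivalent:
\begin{enumerate}
\item some random field realises $\Lambda$;
\item for every finite $J\subset\T$ and all $s,t\in J$,
\begin{equation}
 \sup_{F\in\Hc_u(\{s,t\},J)}|\Lambda_s(F)-\Lambda_t(F)|=o(e^{-u});
 \label{overlap}
\end{equation}
\item a strictly stationary mixing field with Laplace margins
 realises $\Lambda$.
\end{enumerate}
\end{theorem}

For $m=0$ the words ``stationary mixing'' are void. Condition
\eqref{overlap} holds automatically if
\begin{equation}
 \Lambda_t\{f(s)>u,\ f(t)>u\}=o(e^{-u}),\qquad s\ne t.
 \label{sep}
\end{equation}
Hence every asymptotically independent conditional model has a
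stationary realisation, whatever its parametric form.

\subsection{Self-consistent specifications}

\begin{theorem}
\label{class}
A specification is self-consistent if and only if the following hold:
\begin{enumerate}
\item[(H1)] $Z^t(s)<0$ almost surely whenever $\alpha_{s|t}=1$ and
 $\beta_{s|t}>0$;
\item[(H2)] if $t\sim t'$, then $\alpha_{s|t'}=\alpha_{s|t}$ and
 $\beta_{s|t'}=\beta_{s|t}$ for all $s\in\T$;
\item[(H3)] if $t\sim t'$, then for every Borel $F\ge0$
\begin{equation}
 \E\{F(Z^{t'})\}
 =\E\bigl\{e^{Z^t(t')}F\bigl(Z^t-Z^t(t')\,d_t\bigr)\bigr\}.
 \label{change}
\end{equation}
\end{enumerate}
In that case \eqref{ht} holds for a strictly stationary mixing field
with Laplace margins.
\end{theorem}

By (H2), $\sim$ is an equivalence relation. For $q=1$ the lags
$\{h:0\sim h\}$ therefore form a subgroup of $\Z^m$, and $\alpha$ and
$\beta$ are periodic under it. If all sites are equivalent, then
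$d_t\equiv1$ and \eqref{change} is the time-change formula of \cite{BS}
on the logarithmic scale. At the other extreme, (H1)--(H3) are void.

\begin{corollary}
\label{free}
Every specification with $\alpha_{s|t}<1$ for all $s\ne t$ is attained
by a strictly stationary mixing field with Laplace margins.
\end{corollary}

\subsection{Continuous fields}

Let $m\ge1$ and equip $C(\R^m)$ with locally uniform convergence. Fix
$\beta\in[0,1)$, a locally H\"older function $\alpha:\R^m\to(-1,1]$
with $\alpha(0)=1$, and a random element $Z$ of $C(\R^m)$ with
$Z(0)=0$. We look for a strictly stationary field $X$ with continuous
paths and Laplace margins such that, on $\R\times C(\R^m)$,
\begin{equation}
 \Law\left(X(0)-u,\ \frac{X(\cdot)-\alpha(\cdot)X(0)}{X(0)^\beta}
 \ \middle|\ X(0)>u\right)\Longrightarrow\Law(E)\otimes\Law(Z).
 \label{htc}
\end{equation}

\begin{theorem}
\label{cont}
If $\beta>0$, such a field exists if and only if
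\begin{equation}
 Z(s)\le0\ \text{ almost surely whenever }\alpha(s)=1,
 \label{sign}
\end{equation}
and it can then be chosen mixing. If $\beta=0$, such a field can exist
only when $\alpha\equiv1$.
\end{theorem}

For a Gaussian field transformed to Laplace margins, $\alpha$ is
determined by the correlation function and $\beta=1/2$ at all
correlated sites \cite{WT}. Theorem~\ref{cont} shows that in general no
positive definiteness is imposed on $\alpha$, and no relation between
$\alpha$, $\beta$ and $Z$ beyond \eqref{sign}.

\section{Applications and examples}
\label{appl}

\subsection{Random vectors}

\begin{example}
Let $m=0$ and $q=2$. By Corollary~\ref{free}, the values
$\alpha_{2|1}=0.9$ and $\alpha_{1|2}=-0.9$ occur together, with any
scale exponents in $[0,1)$ and any continuous residual laws, however
heavy their tails. Thus the finite-threshold constraints of
\cite{KPT,TTJ} do not restrict the limits when $|\alpha_{s|t}|<1$.

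Now let $q=3$ and $1\sim2$, and let all parameters $\alpha_{s|t}$
linking site $3$ to the other two be less than one. The model given
$X(1)$ is subject only to $\E\{e^{Z^1(2)}\}=1$. It determines the model
given $X(2)$ through (H2) and (H3). The model given $X(3)$ is
arbitrary; in particular $\alpha_{1|3}$ may differ from $\alpha_{2|3}$,
although $\alpha_{3|1}=\alpha_{3|2}$ is forced.
\end{example}

\subsection{Spatial models}

\begin{example}
\label{spatial}
The location function proposed in \cite{WT} has the form
\[
 \alpha(h)=\exp\bigl\{-\lambda\bigl((|h|-\Delta)^+\bigr)^a\bigr\},
 \qquad h\in\R^m,\quad \lambda,a>0,\quad\Delta\ge0.
\]
If $\Delta=0$, then for every $\beta\in(0,1)$ and every continuous
residual field with $Z(0)=0$, the model is the limit \eqref{htc} of a
stationary mixing field with continuous paths.

A positive $\Delta$ is intended to give asymptotic dependence up to
distance $\Delta$. Suppose that $Z(h)$ has a positive density on $\R$
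for $h\ne0$, and allow the scale exponent $\beta(h)\in[0,1)$ to depend
on the lag. Then no field with Laplace margins has these limits, even
in the finite-dimensional sense. Indeed, take $0<|h|<\Delta$ and apply
Theorem~\ref{class} on the lattice $\Z h$. If $\beta(h)>0$, then (H1)
fails. If $\beta(h)=0$, then (H2) gives $\alpha(kh)=1$ for all
$k\in\Z$, which is false.
\end{example}

Asymptotic dependence of finite range is nevertheless possible if the
conditional model is a mixture over the position of the extreme region.

\begin{example}
Let $q=1$ and let $A\subset\Z^m$ be finite and nonempty. Choose
$\alpha(s)\in(-1,1)$, $\beta(s)\in[0,1)$ and random variables $Z(s)$,
$s\notin A$. Give $x>0$ the density $\ell$, independently of $Z$, and
let $\Lambda^*$ be the resulting measure of the path which equals $x$
on $A$ and $\alpha(s)x+x^{\beta(s)}Z(s)$ elsewhere. Put
\[
 \Lambda_t=\frac1{|A|}\sum_{g:\,t\in g+A}(B^g)_\#\Lambda^*.
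\]
The terms with $s,t\in g+A$ are common to $\Lambda_s$ and $\Lambda_t$.
Every other term gives mass $o(e^{-u})$ to $\{f(s)>u,f(t)>u\}$. Hence
\eqref{overlap} holds, and Theorem~\ref{glue} provides a stationary
mixing realisation. It satisfies
$\Pp\{X(h)>u\mid X(0)>u\}\to|A\cap(A-h)|/|A|$.
\end{example}

\section{Proofs}
\label{proofs}

We use the Mecke formula \cite[Theorem~4.1]{LP}. For a Poisson process
$\Pi$ with $\sigma$-finite intensity $\lambda$ and measurable $G\ge0$,
\[
 \E\Bigl\{\sum_{\omega\in\Pi}G(\omega,\Pi-\delta_\omega)\Bigr\}
 =\int\E\{G(\omega,\Pi)\}\,\lambda(d\omega).
\]

\begin{proof}[Proof of Theorem~\ref{glue}]
Clearly 3 implies 1. Also 1 implies 2, since
$\Hc_u(\{s,t\},J)\subset\Hc_u(s,J)\cap\Hc_u(t,J)$. Assume
\eqref{overlap}.

\emph{Tiers.} For $n\ge1$ put
\[
 V_n=\{-n,\ldots,n\}^m,\qquad W_n=V_n\times\{1,\ldots,q\},\qquad
 \delta_n=2^{-n-10}.
\]
Let $b_n\ge2$ be the constant of Lemma~\ref{tier} for $W=W_n$ and
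$\eta=\delta_n^3$, enlarged so that $(b_n)$ increases. Set
$c_n=b_1+\cdots+b_n$. Let $\varphi_n$ vanish outside $(c_n,c_{n+2})$,
equal one at $c_{n+1}$, and be linear on the two intervals in between.
Then $\varphi_n$ is $b_n^{-1}$-Lipschitz and vanishes on
$(-\infty,b_n]$. Moreover $\sum_n\varphi_n\le1$, with equality on
$[c_2,\infty)$. Let $\mu_n$ be the measure on $\R^{W_n}$ which the
lemma associates with $\varphi_n$.

Let $\widetilde\mu_n$ be obtained from $\mu_n$ by adding to all
coordinates one independent variable with density
$k_n(z)=\delta_n^{-2}(\delta_n-|z|)^+$. Under $\widetilde\mu_n$, the
coordinate $t\in W_n$ has density
$\rho_{n,t}(y)=\int k_n(y-f(t))\,\mu_n(df)$. We claim that
\begin{equation}
 \rho_{n,t}(y)\le\bigl(\varphi_n(y)+10\delta_n\bigr)\ell(y)\,
 \1_{\{|y|<c_{n+2}+1\}},\qquad y\in\R.
 \label{dens}
\end{equation}
The indicator comes from part 3 of the lemma. For $y\ge0$, apply
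\eqref{t2} to $(\delta_n-|y-f(t)|)^+\in\Hc_{y-1}(t,W_n)$. This gives
\[
 \rho_{n,t}(y)\le e^{\delta_n}\bigl(\varphi_n(y)+\delta_n\bigr)\ell(y)
 +\delta_ne^{1-y}\le\bigl(\varphi_n(y)+10\delta_n\bigr)\ell(y).
\]
For $y<0$, \eqref{t1} gives
$\rho_{n,t}(y)\le\delta_n^{-1}\mu_n\{f(t)<y+1\}\le\delta_n^2e^{y+1}
\le10\delta_n\ell(y)$. This proves \eqref{dens}.

\emph{Placement.} Let $\Pi$ be a Poisson process of triples $(g,n,f)$,
where $g\in\Z^m$, $n\ge1$ and $f\in\R^{W_n}$. For each $g$ and $n$ its
intensity in $f$ is
\[
 (1-2^{-n})|V_n|^{-1}\widetilde\mu_n.
\]
We call $g+W_n$ the block of the point and $n$ its tier. A point is
\emph{retained} if its block meets no block of another point of the
same or a higher tier. Retained blocks are pairwise disjoint. The mean
number of blocks of tier $k\ge n$ meeting a given block of tier $n$ is
at most $|V_n+V_k||V_k|^{-1}\delta_k^3\le2^m\delta_k^3$. Hence the
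probability $p_n$ that a point added at $(g,n,f)$ is retained depends
only on $n$, and $p_n\to1$ as $n\to\infty$.

On a retained block put $X(t)=f(t-g)$. By the Mecke formula, on the
event that $t=(h,i)$ is covered by a retained block, $X(t)$ has the
defective density
\[
 \rho^i=\sum_{n\ge1}p_n(1-2^{-n})\frac1{|V_n|}
 \sum_{v\in V_n}\rho_{n,(v,i)}.
\]
Fix $y$ and let $N$ be the least $n\ge1$ with $|y|<c_{n+2}+1$. Then
$\varphi_n(y)=0$ for $n>N+2$, so \eqref{dens} yields
\[
 \frac{\rho^i(y)}{\ell(y)}
 \le1-2^{-N-2}+10\sum_{n\ge N}\delta_n<1.
\]
At the uncovered sites $(h,i)$ let $X$ take independent values with
density proportional to $\ell-\rho^i$. Then $X$ has Laplace margins. It
is an equivariant measurable function of an iid family indexed by
$\Z^m$, and is therefore strictly stationary and mixing.

\emph{Conditional laws.} Fix a finite $J$ and $t\in J$, and let $D$ be
the event that one retained block contains $J$. For $F\in\Hc_u(t,J)$
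the Mecke formula gives
\[
 \E\{F(X)\1_D\}=\sum_{n\ge1}\frac{p_n(1-2^{-n})}{|V_n|}
 \sum_{g:\,J\subset g+W_n}\widetilde\mu_n(F\circ B^g).
\]
Averaging $F$ over the added variable produces a member of
$\Hc_{u-1}(t,J)$ which differs from $F$ by at most
$\delta_n\1_{\{f(t)>u-1\}}$. Thus \eqref{t2} and \eqref{mb} imply
\[
 \bigl|\widetilde\mu_n(F\circ B^g)
 -\Lambda_t\bigl(\varphi_n(f(t))F\bigr)\bigr|\le5\delta_ne^{-u}.
\]
Both terms on the left vanish when $c_{n+2}+1\le u$, so the sum of
these errors over $n$ is $o(e^{-u})$. The weights
\[
 \gamma_n=p_n(1-2^{-n})\,\frac{|\{g:J\subset g+W_n\}|}{|V_n|}\le1
\]
tend to one, whence $\sum_n\gamma_n\varphi_n(x)\to1$ as $x\to\infty$.
Consequently, uniformly in $F\in\Hc_u(t,J)$,
\begin{equation}
 \E\{F(X)\1_D\}=\Lambda_t(F)+o(e^{-u}).
 \label{onD}
\end{equation}
Taking $F=\varepsilon\theta((f(t)-u)/\varepsilon)$ with
$\varepsilon\in(0,1)$ gives
$\Pp\{X(t)>u,D\}\ge\frac12e^{-u-\varepsilon}-o(e^{-u})$. Since
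$\Pp\{X(t)>u\}=\frac12e^{-u}$ and $\varepsilon$ is arbitrary,
$\Pp\{X(t)>u,D^c\}=o(e^{-u})$. Together with \eqref{onD} this proves
\eqref{real}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{class}]
\emph{Necessity.} Let $X$ have Laplace margins and satisfy \eqref{ht}.
Suppose that $\alpha_{s|t}=1$, $\beta=\beta_{s|t}>0$ and
$\Pp\{Z^t(s)>\varepsilon\}>0$ for some $\varepsilon>0$. Then
\begin{equation}
 \liminf_{u\to\infty}e^u\,\Pp\{X(s)>u+\varepsilon u^\beta\}>0,
 \label{tooheavy}
\end{equation}
which contradicts the Laplace margin. As $Z^t(s)$ has no atom at zero,
(H1) follows.

Let $t\sim t'$. Then $X(t')-X(t)$ is tight given $X(t)>u$. Hence, for
some $R$, the events
\[
 A_u=\{|X(t)-u|<R,\ |X(t')-u|<R\}
\]
satisfy $\liminf e^u\Pp\{A_u\}>0$. They are contained in both
$\{X(t)>u-R\}$ and $\{X(t')>u-R\}$, which have probability
$O(e^{-u})$. So $(N_tX)(s)$ and $(N_{t'}X)(s)$ are both tight given
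$A_u$. In particular, given $A_u$, the ratio $X(s)/u$ converges in
probability both to $\alpha_{s|t}$ and to $\alpha_{s|t'}$, and these
numbers are equal. If $\beta_{s|t}>\beta_{s|t'}$, it follows that
$(N_tX)(s)\to0$ in probability given $A_u$. By the Portmanteau theorem
$Z^t(s)$ then has an atom at zero, which is excluded. The opposite
inequality is ruled out in the same way. This proves (H2).

Write $\alpha=\alpha_{s|t}$ and $\beta=\beta_{s|t}$. When $X(t)$ and
$X(t')$ are positive, (H2) gives
\[
 (N_{t'}X)(s)=\Bigl(\frac{X(t)}{X(t')}\Bigr)^\beta(N_tX)(s)
 -\frac{\alpha\,(N_tX)(t')}{X(t')^\beta}.
\]
Given $X(t)>u$, the right side differs from
$(N_tX)(s)-(N_tX)(t')d_t(s)$ by a term tending to zero in probability.
Let $F\ge0$ be bounded and continuous and depend on finitely many
coordinates, and let $\psi\in C_c(\R^2)$. We compute the limit of
\[
 2e^u\,\E\{\psi(X(t)-u,X(t')-u)F(N_{t'}X)\}
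\]
from \eqref{ht} at $t'$ and at $t$, in both cases with the threshold
lowered by a constant exceeding the radius of the support of $\psi$.
This yields
\begin{multline*}
 \int_\R e^{-x}\,\E\{\psi(x+Z^{t'}(t),x)F(Z^{t'})\}\,dx\\
 =\int_\R e^{-x}\,
 \E\{\psi(x,x+Z^t(t'))F(Z^t-Z^t(t')d_t)\}\,dx.
\end{multline*}
Letting $\psi\ge0$ increase to the indicator of $\R\times(0,\infty)$
gives \eqref{change} for such $F$, and hence for all Borel $F\ge0$.

\emph{Sufficiency.} Assume (H1)--(H3). For an equivalence class $C$ of
$\sim$, let $\alpha_C(s)$, $\beta_C(s)$ and $d_C(s)$ be the common
values of $\alpha_{s|t}$, $\beta_{s|t}$ and $d_t(s)$ for $t\in C$.
Define
\[
 \nu_C(F)=\frac12\int_\R e^{-x}\,\E\{F(Z^t+xd_C)\}\,dx,\qquad t\in C.
\]
By \eqref{change} and the substitution $x'=x+Z^t(t')$, the measure
$\nu_C$ does not depend on $t\in C$.

The group $\Z^m$ acts freely on the pairs $(C,s)$. Making one choice
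per orbit, we find points $\pi_C(s)\in C$ with
$\pi_{C+g}(s+g)=\pi_C(s)+g$. For $z\in\R^\T$ put
\[
 (\Psi_Cz)(s)=
 \begin{cases}
 z(s),&\beta_C(s)=0,\\
 \alpha_C(s)z(\pi_C(s))+|z(\pi_C(s))|^{\beta_C(s)}z(s),&\beta_C(s)>0,
 \end{cases}
\]
and for $t\in C$ let $\Lambda_t$ be the restriction of
$(\Psi_C)_\#\nu_C$ to $\{f(t)>0\}$. The path $f^x=\Psi_C(Z^t+xd_C)$
has $f^x(t)=x$, so \eqref{ma} holds, and \eqref{mb} holds by
construction. Since $d_C=1$ on $C$, the value of $Z^t+xd_C$ at
$\pi_C(s)$ is $x+Z^t(\pi_C(s))$. It follows that
\begin{equation}
 (N_tf^x)(s)\longrightarrow Z^t(s)\quad\text{almost surely as }
 x\to\infty.
 \label{as}
\end{equation}
As $\alpha_{s|t}>-1$ and $\beta_{s|t}<1$, this implies \eqref{mc}.

If $s\sim t$, then $\Lambda_s$ and $\Lambda_t$ coincide on
$\{f(s)>0,f(t)>0\}$. Otherwise either $\alpha_{s|t}<1$, or
$\alpha_{s|t}=1$ and $\beta_{s|t}>0$. In both cases \eqref{as} and (H1)
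give $f^x(s)-x\to-\infty$ almost surely, so \eqref{sep} holds for
$(s,t)$, and likewise for $(t,s)$. Thus \eqref{overlap} is satisfied.
Let $X$ be the field given by part 3 of Theorem~\ref{glue}.

For a finite $J\ni t$ and $\Phi\in C_c^1((0,\infty)\times\R^J)$, the
function $f\mapsto\Phi(f(t)-u,(N_tf)|_J)$, extended by zero, vanishes
unless $f(t)>u$. Its gradient is bounded uniformly in $u\ge1$. By
\eqref{real} and \eqref{as},
\[
 \E\{\Phi(X(t)-u,(N_tX)|_J)\mid X(t)>u\}
 \longrightarrow\E\{\Phi(E,Z^t|_J)\},
\]
with $E$ independent of $Z^t$. Vague convergence of probability
measures to a probability measure is weak convergence, so \eqref{ht}
follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{cont}]
For $\beta>0$, necessity of \eqref{sign} follows as in
\eqref{tooheavy}, and sufficiency is proved in Appendix~\ref{spike}.

Let $\beta=0$ and assume \eqref{htc}. The proof of (H2) involves only
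three sites and shows that $\alpha(h+s)=\alpha(s)$ whenever
$\alpha(h)=1$. So $\alpha\equiv1$ if $\alpha=1$ near the origin.
Suppose that this is not the case. By continuity there are, for large
$u$, points $s_u\to0$ with $\alpha(s_u)=1-1/u$.

Put $\widehat Z=X-\alpha X(0)$. Given $X(0)>u$, this field is tight in
$C(\R^m)$ and vanishes at the origin, so $\widehat Z(\pm s_u)\to0$ in
conditional probability. The same holds given $X(0)>u-2$. Hence, given
$X(0)>u$,
\[
 X(s_u)-X(0)=\widehat Z(s_u)-X(0)/u\longrightarrow-1
\]
in probability, and therefore
\[
 \Pp\{X(s_u)>u-2,\ X(0)-X(s_u)>\tfrac12\}\ge(\tfrac12-o(1))e^{-u}.
\]
By stationarity and $\alpha\le1$, the left side is at most
$\Pp\{X(0)>u-2,\ \widehat Z(-s_u)>\frac12\}=o(e^{-u})$. This is a
contradiction.
\end{proof}

\appendix
\section{Technical details}
\label{tech}

\subsection{A single tier}

\begin{lemma}
\label{tier}
Let $\Lambda$ be a conditional model satisfying \eqref{overlap}, let
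$W\subset\T$ be finite and nonempty, and let $\eta\in(0,1)$. There is
$b\ge2$ with the following property. For every $b^{-1}$-Lipschitz
function $\varphi:\R\to[0,1]$ vanishing on $(-\infty,b]$ there is a
measure $\mu$ on $\R^W$ such that, for all $t\in W$,
\begin{enumerate}
\item the total mass and the lower tails satisfy
\begin{equation}
 \mu(\R^W)\le\eta,\qquad \mu\{f(t)<-u\}\le\eta e^{-u},\quad u\ge0;
 \label{t1}
\end{equation}
\item for every $u\in\R$ and $F\in\Hc_u(t,W)$,
\begin{equation}
 \bigl|\mu(F)-\Lambda_t\bigl(\varphi(f(t))F\bigr)\bigr|\le\eta e^{-u};
 \label{t2}
\end{equation}
\item if $\varphi$ vanishes on $[c,\infty)$, $c>0$, then $\mu$ is
 carried by $[-c,c]^W$.
\end{enumerate}
\end{lemma}

\begin{proof}
We regard each $\Lambda_s$, $s\in W$, as a measure on $\R^W$. Put
$M=\max_{s\in W}f(s)$ and
\[
 w_s=\frac{\theta(f(s)-M+1)}{\sum_{r\in W}\theta(f(r)-M+1)},\qquad
 \Lambda^W=\sum_{s\in W}w_s\Lambda_s.
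\]
The denominator is at least one. Thus the $w_s$ are Lipschitz and sum
to one, and $w_s>0$ implies $f(s)>M-1$. By \eqref{ma},
\begin{equation}
 \Lambda^W\{M>u\}\le\sum_{s\in W}\Lambda_s\{f(s)>u-1\}\le2|W|e^{-u},
 \qquad u\in\R.
 \label{max}
\end{equation}
For $F\in\Hc_u(t,W)$, a fixed positive multiple of $w_sF$ lies in
$\Hc_{u-1}(\{s,t\},W)$. Applying \eqref{overlap} and summing over $s$
gives
\[
 \varepsilon_u:=\max_{t\in W}\sup_{F\in\Hc_u(t,W)}
 |\Lambda^W(F)-\Lambda_t(F)|=o(e^{-u}).
\]

Choose $R\ge1$ with $6|W|e^{-R}<\eta/4$. Half of the function
$\theta(f(t)-u+1)\theta(M-u-R+1)$ belongs to $\Hc_{u-1}(t,W)$, so
\eqref{max} yields
\[
 \Lambda_t\{f(t)>u,\ M>u+R\}
 \le6|W|e^{-u-R}+2\varepsilon_{u-1}.
\]
Put $\xi=\theta(\min_{s\in W}f(s)+M-R)$. Since $M\ge f(t)$,
\eqref{mc} gives $\Lambda_t\{f(t)>u,\ \xi<1\}=o(e^{-u})$. Hence there
is $a\ge0$ such that, for $u\ge a$ and $t\in W$,
\begin{equation}
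 4\varepsilon_u\le\tfrac14\eta e^{-u},\qquad
 \Lambda_t\bigl\{f(t)>u,\text{ and }M>u+R\text{ or }\xi<1\bigr\}
 \le\tfrac14\eta e^{-u}.
 \label{good}
\end{equation}
Choose $b\ge2$ with $R/b\le\eta$ and $3|W|e^{-b}\le\eta e^{-a}$. Given
$\varphi$, define
\[
 \mu=\varphi(M)\,\xi\,\Lambda^W.
\]
This measure is carried by the set where $\varphi(M)>0$ and
$\min_Wf>R-M$. Part 3 follows at once, and \eqref{t1} follows from
\eqref{max}.

Let $F\in\Hc_u(t,W)$ and first let $u\ge a$. The function
$\varphi(M)\xi F$ is $4$-Lipschitz, so its integrals under $\Lambda^W$
and $\Lambda_t$ differ by at most $4\varepsilon_u$. On $\{f(t)>u\}$,
outside the exceptional set in \eqref{good}, we have
$|\varphi(M)\xi-\varphi(f(t))|\le R/b\le\eta$, and this difference is
at most one everywhere. As $\Lambda_t\{f(t)>u\}=\frac12e^{-u}$, the
left side of \eqref{t2} is at most
$(\frac14+\frac14+\frac12)\eta e^{-u}$. For $u<a$ it is at most
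\[
 \Lambda^W\{M>b\}+\Lambda_t\{f(t)>b\}\le3|W|e^{-b}\le\eta e^{-u}.
 \qedhere
\]
\end{proof}

\subsection{Continuous realisation}
\label{spike}

Assume $\beta\in(0,1)$ and \eqref{sign}. By continuity and
separability, almost every path $z$ of $Z$ satisfies $z\le0$ on the
whole set $\{\alpha=1\}$; we consider only such paths. Below $C$
denotes a finite constant which may change from line to line.

\subsubsection*{Particles}

For a level $x\ge4$ put
\[
 H=H(x)=x^{\beta/2},\qquad r=r(x)=\exp(-x^{\beta/4}),\qquad
 \kappa(s)=\theta(2-|s|).
\]
Let $g_{x,z}=x\alpha+x^\beta z$, and let $\bar g_{x,z}$ be its
truncation to $[-(x-H),x-H]$. Define the continuous function
\[
 P_{x,z}(s)=H\kappa\Bigl(\frac sr\Bigr)
 +(x-H)\kappa\Bigl(\frac s{2r}\Bigr)
 +\Bigl(1-\kappa\Bigl(\frac s{2r}\Bigr)\Bigr)
 \kappa\Bigl(\frac sx\Bigr)\bar g_{x,z}(s).
\]
It vanishes for $|s|\ge2x$ and satisfies
\begin{equation}
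 P_{x,z}(s)=x-H+H\kappa(s/r)\quad(|s|\le2r),\qquad
 |P_{x,z}(s)|\le x-H\quad(|s|\ge2r).
 \label{shape}
\end{equation}
Thus a narrow peak, which does not depend on $z$, is placed on top of
the truncated profile. We claim that for every compact $K\subset\R^m$
and every $z$,
\begin{equation}
 \sup_{|c|\le2r}\ \sup_{s\in K}|P_{x,z}(s-c)-g_{x,z}(s)|=o(x^\beta),
 \qquad x\to\infty.
 \label{close}
\end{equation}
Let $K'$ be a closed ball containing the $2$-neighbourhood of
$K\cup\{0\}$. Since $\min_{K'}\alpha>-1$, the lower truncation is
inactive on $K'$ for large $x$. The upper truncation changes $g_{x,z}$
by at most
\[
 H+x^\beta\bigl(z-x^{1-\beta}(1-\alpha)\bigr)^+.
\]
The positive part decreases pointwise to zero, and so uniformly on $K'$
by Dini's theorem. Hence $\bar g_{x,z}-g_{x,z}=o(x^\beta)$ on $K'$. By
the H\"older property of $\alpha$ and uniform continuity of $z$, the
oscillation of $g_{x,z}$ over distances at most $4r$ in $K'$ is
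$o(x^\beta)$. As $g_{x,z}(0)=x$, both $P_{x,z}$ and $g_{x,z}$ equal
$x+o(x^\beta)$ on $\{|s|\le4r\}$. On the rest of $K'$ we have
$P_{x,z}=\bar g_{x,z}$ for large $x$. This proves \eqref{close}.

\subsubsection*{Placement and margins}

Take a Poisson process of points $(c,x,z)$ with intensity
\[
 dc\otimes\1_{\{x\ge4\}}r(x)^{-m}e^{-x}\,dx\otimes\Law(Z).
\]
Because $\beta/4<\beta/2$, the integrals
\[
 I(v)=\int_v^\infty x^mr(x)^{-m}e^{-H(x)}\,dx,\qquad v\ge4,
\]
are finite and tend to zero as $v\to\infty$. Attach to each point the
ball with centre $c$ and radius $2x$; these balls form a locally finite
family. Retain a point if its ball meets no ball of a point with a
higher level. The retention probability $p(x)$ depends only on $x$ and
is at least $e^{-CI(4)}$. Retained balls are disjoint. Put
\[
 Y(s)=\sum_{(c,x,z)\text{ retained}}P_{x,z}(s-c).
\]
Let $U$ be an independent stationary mixing field with continuous paths
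such that $-U(0)$ is standard exponential. For instance, take the
logarithm of the standard normal distribution function applied to a
centred Gaussian field with covariance $e^{-|s|^2}$. Then $X^*=Y+U$ is
stationary, mixing and continuous.

Since $P_{x,z}\ge-(x-H)$, we have $\E\{e^{-Y(0)}\}\le1+CI(4)$. Also
$\Pp\{Y(0)=0\}>0$. Therefore, as $v\to\infty$,
\begin{equation}
 \Pp\{X^*(0)<-v\}=\E\{\min(1,e^{-v-Y(0)})\}\asymp e^{-v}.
 \label{lower}
\end{equation}
Let $D_v$ be the event that $X^*(0)>v$ and some retained point has
$|c|<2r(x)$. Such a point is unique. As $U\le0$, \eqref{shape} gives
for $v\ge4$
\begin{equation}
 \Pp\bigl(\{X^*(0)>v\}\setminus D_v\bigr)
 \le C\int_{\{x\ge4:\,x-H(x)>v\}}x^mr^{-m}e^{-x}\,dx\le CI(v)e^{-v}.
 \label{offpeak}
\end{equation}
By the Mecke formula and \eqref{shape}, the joint law of that point and
$U$ on $D_v$ is
\begin{equation}
 \1_{\{|c|<2r,\ x-H+H\kappa(c/r)+U(0)>v\}}\,p(x)r^{-m}e^{-x}\,dc\,dx\,
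 \Law(Z)(dz)\,\Law(U)(dU).
 \label{palm}
\end{equation}
The indicator lies between those of $\{|c|\le r,\,x>v+1,\,U(0)>-1\}$
and $\{|c|<2r,\,x>v\}$. Hence $\Pp\{D_v\}\asymp e^{-v}$, and by
\eqref{offpeak}
\begin{equation}
 \Pp\{X^*(0)>v\}\asymp e^{-v},\qquad
 \Pp\{D_v\mid X^*(0)>v\}\longrightarrow1.
 \label{upper}
\end{equation}

The variable $X^*(0)$ has the density
$y\mapsto\E\{e^{y-Y(0)}\1_{\{Y(0)>y\}}\}$, which is positive
everywhere. Let $\psi$ be the increasing homeomorphism of $\R$ which
sends its law to the Laplace law. By \eqref{lower} and \eqref{upper},
$\sup_y|\psi(y)-y|<\infty$. The field $X=\psi(X^*)$ is stationary,
mixing and continuous, and has Laplace margins.

\subsubsection*{Conditional limit}

Put $v=\psi^{-1}(u)$, so that $\{X(0)>u\}=\{X^*(0)>v\}$ and $u-v$ is
bounded. By \eqref{upper}, we may condition on $D_v$ instead of
$\{X(0)>u\}$. Then $X(0)-u$ converges in law to $E$. Formula
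\eqref{palm} shows that, given $D_v$, the mark $z$ has the law of $Z$
and is independent of $(c,x,U)$, hence of $X(0)$. The upper bound on
the indicator shows that $x-v$ and $\sup_K|U|$ are tight for every
compact $K$. In particular, $X(0)-x$ is tight.

For large $x$ the set $K$ lies in the ball of the retained point, so
$Y(s)=P_{x,z}(s-c)$ on $K$. Now \eqref{close} and the boundedness of
$\psi(y)-y$ give
\[
 \sup_{s\in K}
 \left|\frac{X(s)-\alpha(s)X(0)}{X(0)^\beta}-z(s)\right|
 \longrightarrow0
\]
in probability given $D_v$. This proves \eqref{htc} and completes the
proof of Theorem~\ref{cont}.\qed

\end{document}
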